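\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\def\D{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\val}{{\rm val}}

\title{The breaking point of the $2$-diameter game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the $2$-diameter game, Maker and Breaker alternately claim $a$ and $b$ edges of $K_n$, and Maker wants a spanning subgraph of diameter at most two. Balogh, Martin and Pluh\'ar showed that Maker loses when $a=1$, while for $a=2$ the least winning bias of Breaker lies between $\frac19n^{1/8}/(\ln n)^{3/8}$ and $(2+o(1))\sqrt{n/\ln n}$. We improve both bounds and prove that this bias is $(1+o(1))\sqrt{2n/\ln n}$. More generally, it is $(1+o(1))\,a\sqrt{n/(2\ln n)}$ for every fixed $a\ge2$. Thus a second edge per turn restores the random graph prediction, including its leading constant.
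\end{abstract}

\maketitle

\section{Introduction}

For several games on the complete graph, perfect play and random play have the same winner at almost every bias. The $2$-diameter game is an exception when Maker claims one edge at a time. We show that it ceases to be one as soon as he may claim two.

\subsection{Biased positional games}

An $(a:b)$ Maker-Breaker game has a finite board and a family of winning sets. Maker, who begins, claims $a$ free elements per turn, and Breaker claims $b$. Maker wins if he owns a winning set when the board is exhausted.

We use three standard facts about such games; see \cite{BeckBook, HKSS}. Increasing $b$ cannot hurt Breaker. The winner does not change if a player is allowed to claim fewer elements than his bias, and our strategies will sometimes do so. Finally, if a randomized strategy wins with positive probability against every strategy of the opponent, then a deterministic winning strategy exists.

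The basic tool of the area is the weight function method of Erd\H{o}s and Selfridge \cite{ES}. In Beck's biased version \cite{Beck82}, a player who moves first and claims $a$ elements per turn against $b$ can occupy an element of every set of a family $\mathcal F$, provided that
\begin{equation}\label{eq:beck}
\sum_{A\in\mathcal F}(1+a)^{-|A|/b}<1 .
\end{equation}

\subsection{Graph games}

Let the board be the edge set of $K_n$. The \emph{breaking point} of a game is the least $b$ for which Breaker wins. For the $(1:b)$ connectivity game, Chv\'atal and Erd\H{o}s \cite{CE} found its order, and Gebauer and Szab\'o \cite{GS} proved that it is $(1+o(1))n/\ln n$. Krivelevich \cite{Kriv} obtained the same value for Hamiltonicity.

Balogh, Martin and Pluh\'ar \cite{BMP} introduced the game $\D_d(a:b)$, in which Maker needs a spanning subgraph of diameter at most $d$. For $a=1$ and $d\ge3$, Barkey et al.\ \cite{Rainbow} recently showed that the breaking point has order $n^{1-1/\lceil d/2\rceil}$. For $d=2$ and $n\ge4$, Breaker wins even the $(1:1)$-game: he takes an edge $uv$ and then pairs $uw$ with $vw$ for each $w$. The main result of \cite{BMP} is that a second edge helps Maker a great deal.

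\begin{theorem}[Balogh, Martin and Pluh\'ar \cite{BMP}]\label{thm:old}
Let $\eps>0$ and let $n$ be large. The game $\D_2(2:b)$ is won by Maker if $b\le\frac19n^{1/8}/(\ln n)^{3/8}$, and by Breaker if $b\ge(2+\eps)\sqrt{n/\ln n}$.
\end{theorem}

They conjectured that the second bound is correct up to a polylogarithmic factor, and suggested that it might have the right order. We know of no published improvement of either bound. Our main result determines the breaking point asymptotically.

\begin{theorem}\label{thm:main}
Fix an integer $a\ge2$ and $\eps>0$, and let $n$ be large enough. Then Maker wins $\D_2(a:b)$ if
$$b\le(1-\eps)\,a\sqrt{\frac{n}{2\ln n}},$$
and Breaker wins $\D_2(a:b)$ if
$$b\ge(1+\eps)\,a\sqrt{\frac{n}{2\ln n}}.$$
In particular, the breaking point of $\D_2(2:b)$ is $(\sqrt2+o(1))\sqrt{n/\ln n}$.
\end{theorem}

\subsection{Probabilistic intuition}

Random play gives Maker a random graph of density $p=a/(a+b)$, and the sharp threshold for $G(n,p)$ to have diameter at most two is $np^2=2\ln n$; see Bollob\'as \cite{Boll}. This is exactly the value in Theorem~\ref{thm:main}. We do not know whether random play also predicts the constant when $a\ge2$ and $d\ge3$.

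Breaker's strategy in \cite{BMP} attacks the pairs containing one fixed vertex. There are about $n$ of them, which leads to $np^2=\ln n$. To reach $2\ln n$, our Breaker attacks nearly $n^2$ pairs. The corresponding edge sets overlap heavily, and he controls the overlaps by forcing part of Maker's graph to be pseudorandom, in the spirit of \cite{Jumble}.

Maker has two difficulties. The first edge of a path can be answered at once by Breaker taking the second. Also, an argument like the one behind \eqref{eq:beck} yields $\ln(1+a)/b$ where we need $a/b$, because weights compound during Breaker's turn. We shall see that both effects are negligible for pairs of small weight. Pairs that repeatedly become heavy are rare, and we treat them in separate subgames.

Some ingredients of Maker's strategy have precedents. Weight functions for growing sets appear in \cite{BMP} and \cite{ABKNP}. Randomized strategies for Maker were used by Bednarska and {\L}uczak \cite{BL}, and giving up edges in order to keep his graph random-like is an idea of Ferber, Krivelevich and Naves \cite{FKN}. Our capping of individual weights resembles smooth boosting \cite{Serv}.

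Section~2 contains two auxiliary games used by Breaker. Section~3 proves Theorem~\ref{thm:main}, first for Breaker and then for Maker.

\section{Auxiliary games}

Both lemmas in this section are versions of known results. We prove them in the form that we need.

\subsection{Box game}

This game is due to Chv\'atal and Erd\H{o}s \cite{CE}; see also \cite{HLV}.

\begin{lemma}\label{lem:box}
Let $b>a$ and $N\ge a$. Suppose that there are $N$ disjoint sets of free elements, each of size at most $\frac{b-a}{a}\ln(N/a)$, and that Breaker is to move in an $(a:b)$-game. Then he can claim all of one set.
\end{lemma}

\begin{proof}
Pad the sets with dummy elements to a common size $t\le\frac{b-a}{a}\ln(N/a)$. Breaker always plays in a surviving set in which he has the fewest elements, so his counts differ by at most one. After each turn of Maker he abandons exactly $a$ sets, including those that Maker touched.

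Let $N_i=N-ia$, and choose $j$ with $1\le N_j\le a$. A turn played with $N_i$ surviving sets raises Breaker's average count by $b/N_i$. Abandoning $a$ sets then lowers it by at most $a/N_{i+1}$. If he has completed no set after $j+1$ turns, the average is at least
$$\sum_{i=0}^j\frac{b-a}{N_i}\ge\frac{b-a}{a}\ln\frac{N+a}{N_j}>t,$$
which is impossible.
\end{proof}

\subsection{Fair share game}

The next lemma uses Beck's weight function \cite{BeckBook}; compare \cite[Lemma~6]{BMP} and \cite[Lemma~4.1]{ABKNP}.

\begin{lemma}\label{lem:share}
For every $a$ and $\eps>0$ there is a $C$ such that the following holds for $b\ge C$. Let $A_1,\dots,A_N$ be subsets of a board, and let $t_1,\dots,t_N\ge1$ satisfy $\sum_ie^{-t_i}\le1$. If Maker claims at most $a$ elements of the board per turn and Breaker claims $b$, then Breaker can ensure that Maker gets at most $(1+\eps)\frac ab|A_i|+Ct_i$ elements of each $A_i$.
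\end{lemma}

\noindent\textbf{Remark.} We call this strategy \textbf{playing as SHARE-Breaker}.

\begin{proof}
Choose $\lambda>0$ with $(1+\lambda)^a-1\le(1+\eps/2)a\ln(1+\lambda)$, and put $\kappa=((1+\lambda)^a-1)/b$. If Maker and Breaker own $x_i$ and $y_i$ elements of $A_i$, give $A_i$ the weight $e^{-t_i}(1+\lambda)^{x_i}(1-\kappa)^{y_i}$. The weight of an element is the total weight of the sets containing it. Breaker always claims a heaviest free element.

Suppose that the heaviest free element after his turn has weight $w$. Then he has lowered the total weight of the sets by at least $b\kappa w$. Maker's next turn raises it by at most $((1+\lambda)^a-1)w=b\kappa w$. The total is at most $(1+\lambda)^a$ after Maker's first turn, and hence always. Therefore
$$x_i\ln(1+\lambda)\le t_i+a\ln(1+\lambda)-|A_i|\ln(1-\kappa),$$
which gives the result when $b$ is large.
\end{proof}

\section{The $2$-diameter game}

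Throughout, $a$ is fixed and $n$ is large. By monotonicity in $b$, it suffices to treat the two biases chosen below for every small $\eps>0$.

\subsection{Proof of Theorem~\ref{thm:main} -- Breaker's strategy}

Let
$$b=\left\lceil a\sqrt{\frac{n}{(2-40\eps)\ln n}}\,\right\rceil\qquad\mbox{and}\qquad p=\frac ab,$$
so that $np^2\le(2-40\eps)\ln n$. Implied constants may depend on $a$ and $\eps$. Neighbors and distances refer to Maker's graph, and $e_M(U,T)$ counts Maker's edges between $U$ and $T$.

Partition the vertices into $S$, $X$, $W_1$ and $W_2$, where
$$|S|=\lfloor n^{1-2\eps}\rfloor,\qquad|X|=\lfloor n^{1-\eps}\rfloor,\qquad|W_1|=\lfloor n/4\rfloor,$$
and write $W=W_1\cup W_2$. For $x\in X$, let $U_x$ be the set of vertices of $S$ currently at distance more than two from $x$. Breaker will keep some $U_x$ nonempty. He plays in three phases, each ending after a turn of Maker.

\medskip
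\noindent{\bf Phase I.} Consider the board consisting of the edges that meet $S$ and the edges inside $X$. Breaker plays on it as SHARE-Breaker until it is exhausted, with the following sets.
\begin{itemize}
\item For nonempty $U\subseteq S$ and $T\subseteq W$, the edges between $U$ and $T$, with $t=2(|U|+|T|)\ln n$.
\item For each vertex, the edges joining it to $S$, with $t=2\ln n$.
\item For each vertex of $S$, the edges joining it to $W_2$, with $t=2\ln n$.
\end{itemize}
Here $\sum e^{-t}=O(1/n)$. By Lemma~\ref{lem:share}, the following hold for the rest of the game.
\begin{itemize}
\item[(B1)] $e_M(U,T)\le(1+\eps)p|U||T|+O((|U|+|T|)\ln n)$ for all $U\subseteq S$ and $T\subseteq W$.
\item[(B2)] Every vertex has at most $2p|S|$ neighbors in $S$.
\item[(B3)] Every vertex of $S$ has at most $(1+2\eps)\frac34np$ neighbors in $W_2$.
\end{itemize}

The board has $O(n^{2-2\eps})$ edges, so Maker has claimed $O(pn^{2-2\eps})$ edges in all. Hence there is a set $X_1\subseteq X$ of at least $|X|/2$ vertices of degree $O(pn^{1-\eps})$. By (B2), each $x\in X_1$ satisfies
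$$|S\setminus U_x|=O(p^2n^{1-\eps}|S|)=o(|S|).$$
From now on, a vertex $v$ leaves $U_x$ only if Maker claims an edge $xw$ with $w\in W$ a neighbor of $v$.

For $U\subseteq S$, let $T(U)$ be the set of vertices of $W$ with more than $(1+2\eps)p|U|$ neighbors in $U$. Then
\begin{equation}\label{eq:heavy}
|T(U)|=O(b\ln n)\quad\mbox{and}\quad e_M(U,T(U))=O(|U|\ln n)
\end{equation}
whenever $|U|\ge n^{1/2+\eps}$. Indeed, for $T=T(U)$, (B1) gives $\eps p|U||T|=O((|U|+|T|)\ln n)$. Since $p|U|/\ln n\to\infty$, the first bound follows. Substituting it into (B1) gives the second.

\medskip
\noindent{\bf Phase II.} For each $x\in X_1$, divide the edges from $x$ to $W$ that Maker claims in this phase into consecutive \emph{blocks} of $\ell=\lfloor\eps/p\rfloor$ edges. The first block begins with the phase, and each later block begins when its predecessor is complete. Let $U_x^*$ be the value of $U_x$ at the beginning of the current block.

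In each turn, Breaker first considers the at most $a$ vertices $x\in X_1$ from which Maker has just claimed an edge to $W$. For each of them he claims $\lfloor\eps b/a\rfloor$ free edges from $x$ to $T(U_x^*)$, or all such edges if there are fewer. He spends the rest of the turn on edges between $X_1$ and $W_1$. The phase ends when none of these is free.

There are at most $|X_1|n/(4(1-\eps)b)+1$ rounds, in which Maker claims at most $(1+2\eps)|X_1|np/4$ edges. So there is a set $X_2\subseteq X_1$ of at least $\eps|X_1|/2$ vertices, each receiving at most $(1+3\eps)np/4$ new edges to $W$. Each $x\in X_2$ has at most $(1+4\eps)np^2/(4\eps)$ blocks, the last possibly incomplete.

Consider a block at $x$ for which $U=U_x^*$ has size at least $n^{1/2+\eps}$. Every turn of Maker that adds to this block without completing it is answered between $x$ and $T(U)$, unless the phase ends. By \eqref{eq:heavy}, the block therefore contains only $O(\ln n)$ edges to $T(U)$. By (B2), it removes at most
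$$(1+2\eps)p\ell|U|+O(p|S|\ln n)\le\eps(1+3\eps)|U|$$
vertices from $U_x$. For small $\eps$ we have $1-\eps(1+3\eps)\ge e^{-\eps(1+4\eps)}$. Induction over the blocks now shows that, throughout this phase, every $x\in X_2$ satisfies
$$|U_x|\ge\frac{|S|}2\exp\left\{-(1+4\eps)^2\frac{np^2}4\right\}\ge\frac{|S|}2\,n^{-1/2+5\eps}\ge n^{1/2+\eps}.$$

\medskip
\noindent{\bf Phase III.} Let $r=\lfloor n^{1/2-\eps}\rfloor$. For $x\in X_2$, choose a uniformly random $r$-subset $U_x'$ of $U=U_x$. Count Maker's edges $vw$ with $v\in U_x'$ and $w\in W$ for which $w$ has a second neighbor in $U_x'$. By \eqref{eq:heavy}, their expected number is at most
$$\frac r{|U|}\,e_M(U,T(U))+\frac{r^2}{|U|^2}\,n(2p|U|)^2=O(r^2\ln n).$$
Fix sets $U_x'$ that satisfy this bound.

For $x\in X_2$ and $v\in U_x'$, form a \emph{box} from the free edges $xw$ with $w\in W_2$ a neighbor of $v$. If Breaker claims this whole box, then $v$ stays in $U_x$ and he wins. There are $N=r|X_2|\ge n^{3/2-3\eps}$ boxes. The \emph{multiplicity} of an edge is the number of boxes containing it, and the edge is \emph{shared} if this is at least two. The multiplicities of the shared edges sum to $O(Nr\ln n)$.

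Breaker first claims shared edges, in order of decreasing multiplicity, until none is free. If a shared edge is still free after one of his turns, then each edge of Maker's reply has multiplicity at most that of each of the $b$ edges just claimed. Otherwise, the reply touches at most $a$ boxes. So Maker touches at most
$$p\cdot O(Nr\ln n)+a=o(N)$$
boxes during this time.

At least $N/2$ boxes remain untouched by Maker, and their free parts are disjoint. By (B3), each has size at most
$$(1+2\eps)\frac34np\le\left(\frac32-27\eps\right)\frac{\ln n}p\le\frac{b-a}a\ln\frac N{2a}.$$
Breaker completes one of them by Lemma~\ref{lem:box}. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:main} -- Maker's strategy}

Let $0<\eps<1/2$, and now put
$$p=\sqrt{\frac{(2+2\eps)\ln n}{n}}\qquad\mbox{and}\qquad b=\left\lfloor\frac{(1-\eps)a}p\right\rfloor .$$
Thus $np^2\le3\ln n$, $np=\Theta(b\ln n)$ and $n=\Theta(b^2\ln n)$. We choose a large constant $K=K(a)$, then a small constant $\eta=\eta(a,\eps)>0$, and then large integer constants $C_1$, $C_2$ and $J$, in this order. Set
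$$s=\lceil\eta b\rceil,\qquad k=\lfloor\eta\ln n\rfloor,\qquad m=\frac6{\eta^3p}.$$
The constant in $O_a(\cdot)$ depends only on $a$. Other implied constants may also depend on $\eps$ and $\eta$.

In outline, Maker handles most pairs of vertices by a greedy weight strategy. When a pair becomes too heavy, he halves its weight and distributes part of the saving among the pairs that meet it. This forces the pairs halved $k$ times to be sparse. If such a pair still has many unused paths, he has time to connect it with two edges in one turn. Otherwise it is assigned a fixed box of edges. Random thinning makes the surviving boxes almost disjoint from everything else, and on disjoint boxes the compounding of weights does no harm.

\subsubsection{Maker's records.}
Each edge is \emph{open}, \emph{red}, \emph{reserved} for some pair, or \emph{dead}. Initially all edges are open. An open edge may enter any of the other three states, and a reserved edge may die. There are no other changes. Red edges belong to Maker. An edge claimed by Breaker dies at once, unless it is already dead. Maker will also declare some edges dead, and he will claim some edges without changing their state. Open and reserved edges never belong to Breaker.

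The \emph{paths} of a pair $\pi=\{u,v\}$ are the $n-2$ edge-disjoint paths $uwv$. Maker \emph{joins} $\pi$ by claiming the edges he lacks on one path that has no edge of Breaker. Each pair is \emph{ordinary}, \emph{waiting}, \emph{marked}, \emph{private} or \emph{done}. Initially every pair is ordinary, and both its ends are \emph{live} for it.

Ordinary, marked and private pairs are called \emph{active}. An active pair has a \emph{list}, initially containing all its paths. A path is deleted from the list when one of its edges dies or is reserved for a different pair. A pair becomes done when Maker joins it, or when one of its listed paths becomes entirely red.

A listed path is \emph{fresh} if it has no red edge, and \emph{half-built} if it has one. Put
$$\val(\pi)=p^2\cdot\#\{\mbox{fresh paths of }\pi\}+p\cdot\#\{\mbox{half-built paths of }\pi\}.$$
Each active pair also has a weight $\omega_\pi$, initially $e^{-(n-2)p^2}$. When an edge dies or turns red, the weight of each pair that remains ordinary or private is multiplied by
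$$\exp\{\val_{\rm old}(\pi)-\val_{\rm new}(\pi)\}.$$
Weights change in no other way, except in (C3) below. In particular, the weight of a marked pair is frozen.

For an open edge $f$ and an ordinary pair $\pi$, let $c(f,\pi)$ be $1$ if $f$ lies on a half-built path of $\pi$, be $p$ if it lies on a fresh path of $\pi$, and be $0$ otherwise. The \emph{load} of $f$ is
$$L(f)=\sum_{\pi\ {\rm ordinary}}c(f,\pi)\,\omega_\pi .$$
The death of $f$ multiplies an ordinary weight $\omega_\pi$ by $e^{pc(f,\pi)}$. Hence it raises the sum of the ordinary weights by at most $(e^p-1)L(f)$. Coloring $f$ red lowers this sum by at least $(1-2p)L(f)$, since $1-e^{-p+p^2}\ge(1-2p)p$.

Finally, Maker keeps a positive number $h$, initially $2np\,e^{-(n-2)p^2}$. At the start of each round he will have
\begin{equation}\label{eq:inv}
L(f)\le h\ \mbox{ for all open }f,\qquad\omega_\pi\le\eta^2h\ \mbox{ for all ordinary }\pi .
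\end{equation}
The \emph{potential} is
$$\Phi=ah+\sum_{\pi\ {\rm active}}\omega_\pi .$$
Initially \eqref{eq:inv} holds and $\Phi\le n^{-2\eps}$.

\subsubsection{The strategy.}
Maker skips his opening turn. A \emph{round} then consists of a turn of Breaker, a turn of Maker, and a clean-up of the records. In his turn, Maker plays Game~1 with probability $1-2\eta$, and each of Games~2 and~3 with probability $\eta$. The box $Q_\pi$ of a marked pair, used in Game~2, is defined in (C3).

\begin{itemize}
\item {\bf Game 1. Weight game.} Maker makes $a$ moves. For the $i$th move, let $F$ consist of $s$ open edges of largest load, padded if necessary with dummy edges of load zero. Let $\lambda$ be the least load in $F$.

If some private pair has weight greater than $\lambda$, he joins a heaviest private pair, and $\mu_i$ denotes its weight. Otherwise he sets $\mu_i=\lambda$ and colors a uniformly random member of $F$ red, claiming it if he does not own it yet. (A dummy edge has no effect.) In either case, all non-red members of $F$ then die.

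After the $a$ moves, he puts $\mu=\min_i\mu_i$ and replaces $h$ by $\min\{h,\mu\}+K\eta h$.

\item {\bf Game 2. Thinning game.} An \emph{incidence} of the round is a couple $(f,\pi)$ such that $\pi$ is marked, $f\in Q_\pi$, and $f$ died between the previous and the present choice of a subgame. Maker selects at most one incidence, each with probability $1/(4Jb)$, and joins its pair.

\item {\bf Game 3. Connecting waiting pairs.} Let $y_u$ be the number of edges at $u$ that Breaker has just claimed. Maker selects at most one vertex, choosing $u$ with probability $y_u/(2b)$. If $u$ belongs to a waiting pair, he joins one such pair.
\end{itemize}
After Game~2 or Game~3 he replaces $h$ by $(1+K\eta)h$. The clean-up has three steps.
\begin{itemize}
\item[(C1)] One at a time, each marked pair whose box contains at least $\eta np$ dead edges becomes private. The open edges of its box are reserved for it.

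\item[(C2)] While some ordinary pair $\pi$ has a live end $u$ with $\sum_{f\ni u}c(f,\pi)<\eta np$, delete from its list all paths whose edge at $u$ is open. The end $u$ is no longer live for $\pi$.

\item[(C3)] While some ordinary pair $\pi$ has $\omega_\pi>\eta^2h$, do the following. Multiply by $1+1/m$ both $h$ and the weight of every ordinary pair that has one of its live ends in $\pi$. Then halve $\omega_\pi$.

At its $k$th halving, $\pi$ ceases to be ordinary. If it has at least $\eta n$ fresh paths, it becomes waiting. Otherwise it becomes marked, and its fresh paths are deleted. In that case, for each $u\in\pi$, we also delete the paths that are \emph{crowded at $u$}: those whose edge at $u$ is open and lies in the boxes of at least $J$ previously marked pairs containing $u$. The open edges on the remaining paths form the box $Q_\pi$, which never changes afterwards.
\end{itemize}
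Step (C3) terminates, since each pair is halved at most $k$ times. The crowding rule puts each edge in at most $2J$ boxes during the whole game. At most $b+as\le2b$ edges die in one round, or between two consecutive choices of a subgame. So a round has at most $4Jb$ incidences, and Game~2 is well defined.

Let $Y_u$ count the edges at $u$ that Breaker claimed while $u$ belonged to a waiting pair. A position is \emph{safe} if the following hold.
\begin{itemize}
\item[(S1)] $\Phi\le n^{-\eps}$.
\item[(S2)] In the red graph, all degrees are at most $C_1np$, and any two vertices have at most $C_1\ln n$ common neighbors.
\item[(S3)] At each vertex, at most $n/\ln n$ edges have ever been reserved. For all $u\ne v$, there are at most $b$ vertices $w$ such that $vw$ is red and $uw$ has at some time been reserved for a pair other than $\{u,v\}$.
\item[(S4)] $Y_u\le\eta n/4$ for all $u$.
\end{itemize}
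The initial position is safe. Maker resigns if a round ends in a position that is not safe. If the board is exhausted during a round, he still completes that round in his records.

Fix a strategy of Breaker. We show that Maker can follow these rules, that he resigns with probability $o(1)$, and that otherwise he wins.

\subsubsection{Verification of the subgames.}
Call a round \emph{regular} if it starts in a safe position satisfying \eqref{eq:inv}, and Maker can make every move that the rules may prescribe in it. Claim~\ref{cl:paths} will show inductively that all rounds played are regular.

For $\pi=\{u,v\}$, let
$$A_\pi=\{uw:w\notin\pi,\ vw\mbox{ is red}\}\cup\{vw:w\notin\pi,\ uw\mbox{ is red}\}.$$
These sets only grow, and $Q_\pi\subseteq A_\pi$. If $\pi$ and $\pi'$ are disjoint, then $|A_\pi\cap A_{\pi'}|\le4$. If $\pi=\{u,v\}$ and $\pi'=\{u,v'\}$, then every common edge other than $vv'$ joins $u$ to a common red neighbor of $v$ and $v'$. A round adds at most $a$ red edges. So by (S2), throughout a regular round,
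\begin{equation}\label{eq:linear}
|A_\pi\cap A_{\pi'}|\le2C_1\ln n\qquad\mbox{for }\pi\ne\pi'.
\end{equation}

\medskip
\noindent{\bf Game 1 verification.}

\begin{claim}\label{cl:pot}
A regular round ends with \eqref{eq:inv} satisfied, and the conditional expectation of its change in $\Phi$ is at most zero. Moreover, $\Phi\le1$ throughout its clean-up.
\end{claim}

\begin{proof}
Until we reach the clean-up, $h$ and $\omega_\pi$ denote the values at the start of the round. Let $P$ be the largest private weight at that time, or zero if there is no private pair.

We first bound the loads. Let $D$ be the set of edges that die in the round, so $|D|\le2b$. Fewer than $t=\lceil3/\eta\rceil$ pairs have $|D\cap A_\pi|\ge\eta b$, where $A_\pi$ is taken at the end of the round. Otherwise \eqref{eq:linear} would give $|D|\ge3b-O(\ln n)$. Deaths multiply each ordinary weight by at most $e^{p|D|}\le e^{2a}$. Except for these fewer than $t$ pairs, they multiply it by at most
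$$\exp\{p|D\cap A_\pi|+p^2|D|\}\le e^{2a\eta}.$$
Given an open edge $f$, a new red edge increases $c(f,\pi)$ for at most one $\pi$. Hence, during both turns, every load is at most
\begin{equation}\label{eq:load}
e^{2a\eta}h+(t+a)e^{2a}\eta^2h\le(1+K\eta)h\le2h .
\end{equation}
At most $as$ edges die in Maker's turn. So over any part of that turn a load increases by at most
\begin{equation}\label{eq:drift}
2h(e^{pas}-1)+ae^{2a}\eta^2h\le K\eta h .
\end{equation}

After Game~2 or~3, the updated value of $h$ bounds all loads by \eqref{eq:load}. For Game~1, consider a move with $\mu_i=\mu$. Just before it, all open edges outside $F$ have load at most $\mu$, and after it no member of $F$ is open. By \eqref{eq:load} and \eqref{eq:drift}, all loads at the end of the turn are at most $\min\{h,\mu\}+K\eta h$, which is the updated value of $h$. The same move shows that every private pair surviving the turn has weight at most $\mu$, because private weights do not change during Maker's turn.

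Next we bound the change $\Delta$ in $\Phi$ over the two turns. Suppose that Breaker claims $b'$ open edges, and $b_\pi$ edges reserved for each private pair $\pi$. Then $b'+\sum b_\pi\le b$. By \eqref{eq:load}, the deaths of open edges raise $\Phi$ by at most
$$(b'+as)(e^p-1)(1+K\eta)h\le pb'h+O_a(\eta h).$$
Breaker's turn raises the weight of a private pair to $\omega_\pi e^{pb_\pi}$. In Games~2 and~3 we therefore have
\begin{equation}\label{eq:side}
\Delta\le O_a(\max\{h,P\}).
\end{equation}

Now suppose that Maker plays Game~1. The weight of a surviving private pair has increased by at most $\mu(1-e^{-pb_\pi})\le\mu pb_\pi$. A private pair that he joins contributes $-\omega_\pi$ to $\Delta$. It satisfies $\omega_\pi e^{pb_\pi}\ge\mu$, so
$$-\omega_\pi\le-\mu+\mu pb_\pi-(\omega_\pi-\mu)^+,$$
where $x^+=\max\{x,0\}$. If $P>\mu$, then a pair of initial weight $P$ is among those joined. In each remaining move, the coloring lowers $\Phi$ by at least $\mu-4ph$. The term $ah$ changes by $-a(h-\mu)^++aK\eta h$. Adding up,
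$$\Delta\le pb'h+p(b-b')\mu-a\mu-a(h-\mu)^+-(P-\mu)^++O_a(\eta h).$$
The first two terms sum to at most $(1-\eps)a\max\{h,\mu\}$, and the next two sum to $-a\max\{h,\mu\}$. Thus, whatever the random choices in Game~1,
\begin{equation}\label{eq:gain}
\Delta\le-\eps\max\{h,P\}+O_a(\eta h).
\end{equation}
Games~2 and~3 have total probability $2\eta$. By \eqref{eq:side} and \eqref{eq:gain}, the expectation of $\Delta$ is at most zero when $\eta$ is small. The same bounds and (S1) give $\Phi=O_a(n^{-\eps})\le1$ after Maker's turn.

It remains to consider the clean-up, where $h$ now denotes the current value. Steps (C1) and (C2) preserve $\Phi$ and increase no load. Step (C3) preserves the inequalities $L(f)\le h$. During (C3), let $\Psi_u$ be the total weight of the ordinary pairs for which $u$ is a live end. By (C2),
$$\eta np\,\Psi_u\le\sum_{f\ni u}L(f)\le nh .$$
So one application of (C3) changes $\Phi$ by at most
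$$\frac{2h}{\eta pm}+\frac{ah}m-\frac{\eta^2h}2=\left(\frac am-\frac{\eta^2}6\right)h<0 .$$
When (C3) stops, both parts of \eqref{eq:inv} hold.
\end{proof}

\noindent{\bf Clean-up verification.}

\begin{claim}\label{cl:few}
As long as all rounds are regular, each vertex $u$ is a live end of at most $C_2b$ pairs that have ever become waiting or marked. When a pair is marked, at most $\eta np$ of its paths are deleted as crowded.
\end{claim}

\begin{proof}
Let $\pi$ be the latest pair to become waiting or marked with $u$ as a live end. Suppose that pairs containing $u$ have been halved $g$ times in total, up to and including the $k$th halving of $\pi$. Each of these steps multiplied $\omega_\pi$ by $1+1/m$. This weight was lowered only by its own halvings, and by red edges at its ends, each contributing a factor at least $e^{-p}$. By (S2) and Claim~\ref{cl:pot},
$$1\ge(1+1/m)^g\,2^{-k}\exp\{-np^2-2p(C_1np+a)\}.$$
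Hence $g=O(m\ln n)$. The number of pairs in question is at most $g/k=O(m)=O(b)$, with a constant independent of $J$. This determines $C_2$.

Now suppose that $\pi$ is being marked and $u\in\pi$. If the box of an earlier pair $\pi'\ni u$ contains an edge at $u$, then $u$ is live for $\pi'$, by (C2). Each path of $\pi$ that is crowded at $u$ has its open edge in $A_\pi\cap A_{\pi'}$ for at least $J$ such pairs. By \eqref{eq:linear}, there are at most $2C_1C_2b\ln n/J$ such paths. This is at most $\eta np/2$ when $J$ is a large constant.
\end{proof}

\begin{claim}\label{cl:paths}
Suppose that all rounds so far were regular and the position is safe. Then every active pair has more than $3b$ listed paths, and every waiting pair has more than $3b$ paths with no edge of Breaker. Consequently the next round, if any, is regular.
\end{claim}

\begin{proof}
For an active pair $\pi$, the quantity $\ln\omega_\pi+\val(\pi)$ started at zero. It has decreased only in the following ways:
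\begin{itemize}
\item by at most $k\ln2\le\eta\ln n$ through halvings;
\item by at most $2\eta np^2$ in (C2);
\item by at most $2\eta np^2$ through the deletion of fresh and crowded paths at marking, by Claim~\ref{cl:few};
\item by at most $p(\eta np+2b)$ through deaths while $\pi$ was marked, by (C1);
\item by at most $2pb+2p^2n/\ln n=O(1)$ through reservations for other pairs, by (S3).
\end{itemize}
The total is at most $17\eta\ln n$. By (S1),
$$\val(\pi)\ge(\eps-17\eta)\ln n\ge\frac\eps2\ln n .$$
Each listed path contributes at most $p$ to $\val(\pi)$, so there are more than $3b$ of them.

A waiting pair had at least $\eta n$ fresh paths when it began to wait. By (S4), Breaker has since entered at most $\eta n/2$ of them.

At most $2b$ edges die in the next round. So Maker can join any marked or private pair with one edge, since its listed paths are half-built. He can join any waiting pair with two edges. \emph{This is the only place where we use $a\ge2$.} Finally, \eqref{eq:inv} holds initially, and after each regular round by Claim~\ref{cl:pot}.
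\end{proof}

Thus every round played is regular. By Claim~\ref{cl:pot}, the values of $\Phi$ at the ends of rounds form a nonnegative supermartingale, stopped when play ends or Maker resigns. Its initial value is at most $n^{-2\eps}$, so (S1) fails with probability at most $n^{-\eps}$.

\medskip
\noindent{\bf Game 2 verification.} We now treat (S2) and (S3). Breaker sees Maker's random choices and can influence which boxes are created. To allow for this, we refer to boxes by labels fixed in advance.

When a pair is marked, it receives the label $(u,i)$ if it is the $i$th marked pair with live end $u$. It also receives the label $(f,i)$ if its box is the $i$th to contain the edge $f$. Labels of the first kind have $i\le C_2b$, and those of the second kind have $i\le2J$. Put
$$\theta=\frac{\eta}{4Jb}\qquad\mbox{and}\qquad\rho=e^{-\theta\eta np/2}.$$
Since $np=\Theta(b\ln n)$, we have $\rho\le n^{-\gamma}$ for some constant $\gamma>0$.

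\begin{claim}\label{cl:prob}
Fix a set $R$ of edges and a set $\Lambda$ of labels. Consider the event that all edges of $R$ become red, and that the labels in $\Lambda$ go to $|\Lambda|$ different pairs, all of which become private. Its probability is at most $s^{-|R|}\rho^{|\Lambda|}$.
\end{claim}

\begin{proof}
For $f\in R$, let $z_f$ be $1$ if $f$ is open, $s$ if it is red, and $0$ otherwise. Let $I$ count the incidences so far of pairs carrying a label from $\Lambda$. We update $I$ at each choice of a subgame, whichever subgame is chosen. Set
$$Z=e^{\theta I}\prod_{f\in R}z_f$$
if none of these incidences has been selected in Game~2, and $Z=0$ otherwise.

Regard the choice of a subgame and the selection of an incidence as one random step. If this step adds $i$ to $I$, it multiplies $Z$ in expectation by $(1-\theta i)e^{\theta i}\le1$. Next, consider a move of Game~1 that colors a random member of $F$ red. It preserves $Z$ in expectation if $|F\cap R|\le1$, and makes $Z$ zero otherwise. Nothing else increases $Z$. So $Z$ is a nonnegative supermartingale starting at $1$.

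When a pair becomes private, all dead edges of its box have been counted as incidences, except at most $as$ from Maker's last turn. It has therefore had at least $\eta np-as\ge\eta np/2$ incidences. None of them was selected, and it has no later ones. On the event in the claim, the final value of $Z$ is thus at least $s^{|R|}\rho^{-|\Lambda|}$. Markov's inequality completes the proof.
\end{proof}

First take $\Lambda=\emptyset$. A given vertex reaches red degree $j$ with probability at most $\binom njs^{-j}\le(en/(sj))^j$. Two given vertices reach $j$ common red neighbors with probability at most $(en/(s^2j))^j$. We have $n/s=O(np)$ and $n/s^2=O(\ln n)$. So for a large $C_1$, depending only on $a$, $\eps$ and $\eta$, condition (S2) fails with probability $o(1)$.

For (S3), let $j=\lceil b/\ln^3n\rceil$ and $j'=\lceil n/\ln^2n\rceil$. For fixed $u\ne v$, consider the following events.
\begin{itemize}
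\item[(i)] At least $j$ pairs with live end $u$ become private.
\item[(ii)] At least $j'$ pairs whose boxes contain an edge at $u$ become private.
\item[(iii)] There are $j$ vertices $w$ such that the edges $vw$ become red and the edges $uw$ are reserved for $j$ different pairs.
\end{itemize}
By Claim~\ref{cl:prob} and a union bound over vertices and labels, their probabilities are at most
$$\binom{C_2b}j\rho^j,\qquad\binom{2Jn}{j'}\rho^{j'}\qquad\mbox{and}\qquad\binom nj\left(\frac{2J\rho}s\right)^j,$$
respectively. The ratios $b/j$, $n/j'$ and $n/(sj)$ are all $O(\ln^4n)$, while $\rho\le n^{-\gamma}$. Hence each probability is at most $2^{-j}$. With probability $1-o(1)$, none of the events occurs for any $u$ and $v$.

Assume this. A box of a pair containing $u$ has at most $C_1np+a$ edges at $u$, and none unless $u$ is live for that pair. Any other box has at most one edge at $u$. So at most
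$$j(C_1np+a)+j'\le n/\ln n$$
edges at $u$ are ever reserved. The edges $uw$ in the second part of (S3) lie in $A_{\{u,v\}}$, and they were reserved for fewer than $j$ different pairs. By \eqref{eq:linear}, there are at most $2C_1j\ln n\le b$ of them. Thus (S3) fails with probability $o(1)$.

\medskip
\noindent{\bf Game 3 verification.} Let $N_u$ count the times that $u$ is selected in Game~3 while it belongs to a waiting pair. A pair that becomes waiting has fresh paths, so both its ends are live. Claim~\ref{cl:few} therefore gives $N_u\le C_2b$.

In a round that adds $y$ to $Y_u$, the count $N_u$ increases with probability $\eta y/(2b)$. Since $(1-\eta y/(4b))e^{\eta y/(4b)}\le1$, the process $2^{-N_u}e^{\eta Y_u/(4b)}$ is a supermartingale starting at $1$. So $Y_u$ exceeds $\eta n/4$ with probability at most
$$2^{C_2b}\exp\left\{-\frac{\eta^2n}{16b}\right\}=o(1/n),$$
because $n/b=\Theta(b\ln n)$. Hence (S4) fails with probability $o(1)$.

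\medskip
\noindent{\bf Conclusion of the proof.} With probability $1-o(1)$, Maker never resigns, and the board is exhausted in a safe position. By Claim~\ref{cl:paths}, every pair is then either done or has a path of length two with no edge of Breaker. Since no edge is free, such a path belongs to Maker. His graph therefore has diameter at most two.

This holds against every strategy of Breaker, so Maker has a winning strategy for
$$b=\left\lfloor(1-\eps)\,a\sqrt{\frac{n}{(2+2\eps)\ln n}}\right\rfloor .$$
Since $\eps$ can be taken arbitrarily small in both halves of the proof, Theorem~\ref{thm:main} follows. \hfill$\Box$

\end{document}
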